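# Multicomponent Calogero Model of $B_N$-Type Confined in Spin-Dependent Anharmonic Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The harmonic potential of the multicomponent Calogero model of $B_N$-type is extended to a family of spin-dependent sextic potentials with a transverse field gradient. Mutually commuting conserved operators are constructed for all values of the parameters. When the gradient matrix has simple spectrum, their joint spectrum is shown to be simple as well. At quantized values of one coupling, a finite part of the energy spectrum is obtained algebraically. For two components, all one-body potentials which admit a conserved spin-dependent momentum are determined.

---

One-dimensional particles with inverse-square exchange interaction remain integrable near a boundary described by the root system $B_N$. The basic confined example is the multicomponent model of Yamamoto [1], who gave a Lax pair, $N$ functionally independent conserved operators and the energy spectrum in a harmonic potential. Commuting conserved operators [2] and a complete set of eigenfunctions [3] were later obtained with Dunkl operators, and the spin reversal was generalized in Ref. [4]. Quasi-exactly solvable spin models were classified in Refs. [5], where the rational member of the $B_N$ list is again harmonic. Without spin, a sextic potential is known to preserve integrability [6]. More recently, Chalykh [7] proved the integrability of elliptic spin models by a method which applies to all root systems, and anisotropic elliptic versions have been studied [8].

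It is natural to ask whether the trap can also rotate the spin, so that the number of particles in each component is no longer conserved. In this letter we construct integrable traps of this kind and prove four statements, (I)–(IV) below. We use Dunkl operators with spectral variables [9] and substitute them into classical Calogero Hamiltonians. This idea is due to Etingof, Felder, Ma and Veselov [10]. Its application to spin models, including deformations which retain the spectral variables, is due to Refs. [7,8]. The new algebraic ingredient here is a polynomial boundary term in the Dunkl operators. To our knowledge, the resulting models with a field gradient and the statements (II)–(IV) are new.

We first fix the action of the Weyl group $W$ of type $B_N$, with $N\ge2$. Each particle has a coordinate $q_j$ and a spin in $\mathbf C^r$. Let $P$ be a Hermitian involution of $\mathbf C^r$, whose eigenvalues $\pm1$ have multiplicities $r_\pm$. A subscript $j$ on a matrix means that it acts on the $j$-th spin. The operators $P_j$, the spin permutations $P_{jk}$ and $\bar P_{jk}=P_jP_kP_{jk}$ generate a representation $w\mapsto P_w$ of $W$. The corresponding operators on the coordinates are $K_j,K_{jk},\bar K_{jk}$ and $K_w$. Wave functions satisfy $K_wP_w\Psi=\Psi$, so they are determined by their values in the chamber $q_1>\dots>q_N>0$. We write $\partial_j=\partial/\partial q_j$.

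The unconfined Hamiltonian of Ref. [1] is

$$
\mathcal H_1=-\sum_j\partial_j^2+\sum_{j\ne k}\left\{\frac{\lambda(\lambda-P_{jk})}{(q_j-q_k)^2}+\frac{\lambda(\lambda-\bar P_{jk})}{(q_j+q_k)^2}\right\}+\sum_j\frac{\lambda_1(\lambda_1-P_j)}{q_j^2}. \tag{1}
$$

Let $S$ be any matrix with $SP=-PS$. Our model is $\mathcal H=\mathcal H_1+\sum_jU_j(q_j)$, where

$$
U(q)=(aq^3+bq)^2+cq^2-(3aq^2+b-2aS^2)P+4aq\,S,\qquad c=2a(2\mu-\lambda_1). \tag{2}
$$

It is Hermitian if the couplings are real and $S$ is Hermitian.

Some comments on (2) are in order. For $a\neq0$ the coefficient $c$ is arbitrary, because $\mu$ is a free parameter. The term $3aq^2P$ gives different curvatures to the two eigenspaces of $P$. The term $4aqS$ is a field gradient which mixes them. For $a=0$ and $b=\omega$ we get $\mathcal H=\mathcal H_2-\omega\sum_jP_j$, where $\mathcal H_2$ is the harmonically confined Hamiltonian of Ref. [1] and $\sum_jP_j$ is conserved.

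Put $\Xi=SP$. Our first statement holds for all complex values of the parameters.

**(I)** *There are differential operators*

$$
\mathcal I_{mn}=\sum_j\Xi_j^m\,\partial_j^n+(\text{terms of lower order}),\qquad m,n\ge0,\quad m+n\ \text{even}, \tag{3}
$$

*which commute with one another and with $\mathcal H$.*

In particular, $\mathcal I_{02},\dots,\mathcal I_{0,2N}$ are $N$ functionally independent commuting conserved operators.

To construct them, we start from the commuting Dunkl operators [11]

$$
D_j=\partial_j-\lambda\sum_{k\ne j}\left(\frac{K_{jk}}{q_j-q_k}+\frac{\bar K_{jk}}{q_j+q_k}\right)-\frac{\lambda_1}{q_j}K_j .
$$

On wave functions, $-\sum_jD_j^2=\mathcal H_1$. We introduce variables $\xi_1,\dots,\xi_N$, on which the $K_w$ do not act, and define

$$
\begin{aligned}
y_j&=D_j+G_j+u(q_j,\xi_j)K_j,\\
G_j&=\lambda\sum_{k\ne j}\left(\frac{K_{jk}}{\xi_j-\xi_k}+\frac{\bar K_{jk}}{\xi_j+\xi_k}\right)+\frac{\mu}{\xi_j}K_j,\\
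u(q,\xi)&=a(q^3-2q^2\xi+2q\xi^2-\xi^3)+b(q-\xi).
\end{aligned}\tag{4}
$$

Let us show that the $y_j$ commute. Let $\alpha$ run over the positive roots $e_j\pm e_k$, $e_j$, and let $K_\alpha$ be the associated reflections. Then $G_j=\sum_\alpha\kappa_\alpha\alpha_jK_\alpha/(\alpha\cdot\xi)$, with $\kappa_\alpha=\lambda$ for long roots and $\kappa_\alpha=\mu$ for short roots. The relation $[G_j,G_k]=0$ is the flatness of the Knizhnik–Zamolodchikov connection [12]. Since $[D_j,K_\alpha]=2|\alpha|^{-2}\alpha_j(\alpha\cdot D)K_\alpha$, the commutator $[D_j,G_k]$ is symmetric in $j$ and $k$. Hence the operators $D_j+G_j$ commute.

The operators $u(q_j,\xi_j)K_j$ also commute among themselves. Only the terms containing $K_{12}$ or $\bar K_{12}$ therefore contribute to $[y_1,y_2]$, and they give

$$
[y_1,y_2]=-\lambda\,(X_{12}K_1-X_{21}K_2)K_{12}.
$$

Here $X_{21}$ is obtained from $X_{12}$ by exchanging the indices. With $(x,z,s,t)=(q_1,q_2,\xi_1,\xi_2)$,

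$$
X_{12}=\frac{u(x,t)-u(z,t)}{x-z}+\frac{u(x,s)-u(-z,s)}{x+z}+\frac{u(x,s)-u(x,t)}{s-t}+\frac{u(z,t)+u(-z,s)}{s+t}.
$$

This expression is linear in $u$. On monomials it takes the values

$$
\begin{array}{c|cccccc}
u&q&\xi&q^3&q^2\xi&q\xi^2&\xi^3\\ \hline
X_{12}&2&2&2(x^2+z^2)&x^2+z^2+Z&s^2+t^2+Z&2(s^2+t^2)
\end{array}
$$

where $Z=x(s+t)+z(t-s)$. It vanishes for the polynomial in (4), and so $[y_j,y_k]=0$.

Next we compute the sum of squares. Write $y_j=\partial_j-\sum_\alpha\alpha_j\psi_\alpha K_\alpha$. For long roots $\psi_\alpha=\lambda/(\alpha\cdot q)-\lambda/(\alpha\cdot\xi)$, and for short roots $\psi_{e_j}=v(q_j,\xi_j)$, with

$$
v(q,\xi)=\left[\frac{\lambda_1}{q}-aq^3-(b+2a\xi^2)q\right]+\left[2a\xi q^2+a\xi^3+b\xi-\frac\mu\xi\right]. \tag{5}
$$

Commutativity implies that, for each rotation $w\ne1$, the sum of $(\alpha\wedge\beta)\,\psi_\alpha K_\alpha\psi_\beta K_\beta$ over the pairs with $K_\alpha K_\beta=K_w$ is zero. All these pairs lie in one plane and make the same oriented angle modulo $\pi$. Thus $\alpha\cdot\beta$ is a fixed multiple of $\alpha\wedge\beta$, and the terms with $\alpha\neq\beta$ drop out of $\sum_jy_j^2$. We are left with

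$$
-\sum_jy_j^2=-\sum_j\partial_j^2+\sum_\alpha|\alpha|^2\left\{\psi_\alpha'K_\alpha-(\psi_\alpha K_\alpha)^2\right\},
$$

where the prime is the derivative with respect to $\alpha\cdot q$.

For a short root, $-(vK)^2$ is the square of the first bracket in (5) minus the square of the second. The dependence on $\xi$ cancels from its coefficients of $q^4$ and $q^2$. Consequently $-\sum_jy_j^2$ equals a function of $\xi$ alone plus

$$
\mathbf H=-\sum_jD_j^2+\sum_j\left\{(aq_j^3+bq_j)^2+cq_j^2-(3aq_j^2-4aq_j\xi_j+2a\xi_j^2+b)K_j\right\}. \tag{6}
$$

In particular, $\mathbf H$ commutes with every $y_j$.

We wish to put $\xi_j=\Xi_j$. This cannot be done in $y_j$ itself, because two particles may carry the same eigenvalue of $\Xi$. We remove the poles by using the Lax matrix of Ref. [1], without spin, in the dual variables $(\xi,y)$. Let $\nu,\nu'\in\{\pm1,\dots,\pm N\}$, with $\xi_{-j}=-\xi_j$ and $y_{-j}=-y_j$. Define

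$$
\mathbf L_{\nu\nu}=y_\nu,\qquad \mathbf L_{\nu,-\nu}=-\frac{\mu}{\xi_\nu},\qquad \mathbf L_{\nu\nu'}=-\frac{\lambda}{\xi_\nu-\xi_{\nu'}}\quad(\nu'\neq\pm\nu),
$$

$$
h_{mn}=\frac12\sum_{\nu,\nu'}\xi_\nu^m(\mathbf L^n)_{\nu\nu'},\qquad m+n\ \text{even}. \tag{7}
$$

The $h_{mn}$ commute with one another and with $\mathbf H$, since all entries of $\mathbf L$ do. We claim that they are polynomial in $\xi$, with coefficients in the algebra generated by $q_j$, $D_j$ and $K_w$.

The argument follows Refs. [10,7]. Let $\hat K_w$ act on $q$ and $\xi$ simultaneously, and let $e=|W|^{-1}\sum_w\hat K_w$. By (4), $\hat K_w$ transforms the $y_j$ in the same way as the $\xi_j$. Set

$$
Y_j=y_j-\sum_\alpha\frac{\kappa_\alpha\alpha_j}{\alpha\cdot\xi}\hat K_\alpha
=D_j+u(q_j,\xi_j)K_j+\sum_\alpha\frac{\kappa_\alpha\alpha_j}{\alpha\cdot\xi}(K_\alpha-\hat K_\alpha). \tag{8}
$$

The last sum consists of divided differences in $\xi$. Hence $Y_j$ preserves the space of functions of $(q,\xi)$ which are polynomial in $\xi$.

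Now regard the $y_j$ as independent commuting variables. Then the $Y_j$ are the classical Dunkl operators, and $\xi_j,Y_j,\hat K_w$ generate the rational Cherednik algebra $\mathsf A$ at $t=0$. For all values of the couplings, the map $z\mapsto ze$ is an isomorphism from the center of $\mathsf A$ onto $e\mathsf Ae$ ([13], Theorem 3.1).

With $Y_{-j}=-Y_j$, the first form of (8) gives $Y_\nu^{n+1}e=\sum_{\nu'}\mathbf L_{\nu\nu'}Y_{\nu'}^ne$. Therefore

$$
h_{mn}e=\sum_j\xi_j^mY_j^n\,e\in e\mathsf Ae,
$$

and $h_{mn}e=ze$ for a central element $z$. Since $z$ commutes with every $\xi_j$, it contains no $\hat K_w$ with $w\ne1$. It follows that $h_{mn}=z\in\mathsf A$. Thus $h_{mn}$ maps every function of $q$ to a polynomial in $\xi$. As it commutes with the $\xi_j$, its coefficients have no poles in $\xi$, which proves the claim.

We can now substitute the commuting matrices $\Xi_j$ for $\xi_j$ in $h_{mn}$ and $\mathbf H$. These operators commute with $\hat K_w$, and $P_w$ transforms the $\Xi_j$ as $\hat K_w$ transforms the $\xi_j$. The substituted operators therefore commute with $K_wP_w$ and act on wave functions. There each $K_w$, moved to the right, can be replaced by $P_w^{-1}$, so that we obtain commuting differential operators.

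Because $\Xi P=S$ and $\Xi^2=-S^2$, the operator (6) becomes $\mathcal H$. We define $\mathcal I_{mn}$ as the image of $h_{mn}$. Its leading part is (3), since the part of $h_{mn}$ of degree $n$ in $y$ is $\sum_j\xi_j^my_j^n$. This proves (I).

For example, up to a constant, $\mathcal I_{11}$ is the restriction to wave functions of the spin-dependent momentum

$$
\sum_j\Xi_j\left\{D_j+u(q_j,\Xi_j)K_j\right\}+\lambda\sum_{j<k}(K_{jk}+\bar K_{jk})+\mu\sum_jK_j .
$$

For $a=0$ and $S=0$, the $\mathcal I_{0n}$ also commute with $\sum_jP_j$, which is central in the group algebra. They are then commuting conserved operators of $\mathcal H_2$.

We turn to the spectrum. In (II) and (III) the couplings are real, $\lambda,\lambda_1\ge0$, $(a,b)\neq(0,0)$, and $S$ is Hermitian. Write $\Psi=\phi F$ with

$$
\phi=\prod_{j<k}|q_j^2-q_k^2|^\lambda\prod_j|q_j|^{\lambda_1},\qquad T_j=\phi^{-1}D_j\phi,\qquad\Delta_T=\sum_jT_j^2 .
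$$

We use the following standard facts [14].

(a) The $T_j$ preserve polynomials and the Schwartz space $\mathcal S$, and are skew-symmetric in $L^2(\phi^2dq)$. The unitary Dunkl transform turns them into multiplication operators, and its kernel has polynomially bounded derivatives. The operator $-\Delta_T+|q|^2$ has compact resolvent.

(b) The pairing $(f,g)=(\bar f(T)g)(0)$ is positive definite on polynomials.

(c) Let $\rho=|q|$ and $d=N+2\lambda N(N-1)+2\lambda_1N$. The space $L^2(\phi^2)$ on the unit sphere is the orthogonal sum of the Dunkl harmonics of degrees $l=0,1,\dots$. On the $l$-th summand, $\rho^2\Delta_T=(\rho\partial_\rho-l)(\rho\partial_\rho+l+d-2)$.

Let $\mathcal U=\sum_jU_j(q_j)$. We define the self-adjoint Hamiltonian by closing the form $\sum_j\|T_jF\|^2+\langle F,\mathcal UF\rangle$ on the wave functions in $\mathcal S$. Its spectrum is discrete by (a), since $\mathcal U$ grows at least quadratically.

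**(II)** *The Hilbert space has an orthonormal basis of joint eigenfunctions of $\mathcal H$ and all $\mathcal I_{mn}$. If $S$ has simple spectrum, every joint eigenspace is one-dimensional.*

A matrix $S$ with simple spectrum exists whenever $|r_+-r_-|\le1$, as is the case for the usual spin reversal. The conserved operators then resolve the spin states as well as the orbital ones. For $a=0$ the Hamiltonian does not depend on $S$, so (II) also supplies complete sets of observables for $\mathcal H_2-\omega\sum_jP_j$.

We first show that an eigenfunction $F$ of energy $E$ belongs to $\mathcal S$. Let $\chi$ be a bounded smooth radial function with $|\nabla\chi|\le\chi$. Testing the eigenvalue equation against $\chi^2F$ gives

$$
\sum_j\|T_j(\chi F)\|^2+\langle\chi F,(\mathcal U-E-1)\chi F\rangle\le0 .
$$

Letting $\chi$ increase to $\exp\sqrt{1+\rho^2}$, we see that $F$ and $T_jF$ decay exponentially in the $L^2$ sense.

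Suppose that $gT^\gamma F\in L^2$ for all polynomials $g$ and all multi-indices with $|\gamma|\le k$, where $k\geq1$. The commutator $[\Delta_T,g]$ contains at most one factor $T$, so $T^\gamma\Delta_T(gF)\in L^2$ for $|\gamma|\le k-1$. By the Dunkl transform, $T^\gamma(gF)\in L^2$ for $|\gamma|\le k+1$, which gives the hypothesis for $k+1$. The inversion formula now shows that each $gF$ is smooth with bounded derivatives. Hence $F\in\mathcal S$.

For imaginary $\xi$, the $\xi_j$ and the entries of $\mathbf L$ are commuting skew-symmetric operators. The operator $h_{mn}$ has even degree in them, so it is symmetric. Since $\Xi$ is anti-Hermitian, $\mathcal I_{mn}$ is symmetric on $\mathcal S$. It preserves $\mathcal S$ and hence each finite-dimensional eigenspace of $\mathcal H$. This proves the first assertion.

For the second assertion, we need to know that a nonzero eigenfunction cannot vanish to infinite order at $q=0$. Suppose that it does, and let $\chi$ be a radial cutoff equal to one for $\rho\le R$. Take the $L^2$ norm with respect to $d\rho/\rho$ and the weight $\phi^2$ on the sphere. By (c) and the Mellin transform, for every positive half-odd integer $\tau$ we have the Carleman inequality

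$$
\tfrac{\tau}{2}\,\|\rho^{-\tau}\chi F\|\le\|\rho^{2-\tau}\Delta_T(\chi F)\| .
$$

By the eigenvalue equation, the right-hand side is at most $C\|\rho^{-\tau}\chi F\|+C'R^{-\tau}$, with constants independent of $\tau$. Letting $\tau\to\infty$ gives $F=0$ for $\rho<R$. As $R$ is arbitrary, $F=0$.

Now let $S$, and hence $\Xi$, have simple spectrum. We adapt the uniqueness argument for generalized Bessel functions [15]. Let $F\neq0$ be a joint eigenfunction, and let $F_*$ be its lowest nonzero homogeneous Taylor term. Assign degree $1$ to $q_j$, degree $-1$ to $T_j$, and degree $0$ to $\xi_j$. Then $\phi^{-1}h_{mn}\phi$ equals $\sum_j\xi_j^mT_j^n$ plus terms of higher degree. Therefore

$$
\sum_j\Xi_j^mT_j^n\,F_*=0\qquad(n\ge1). \tag{9}
$$

The eigenvalues of the $\mathcal I_{m0}$ fix the $W$-orbit of the joint eigenvalue of $(\Xi_1,\dots,\Xi_N)$. Choose a point $\xi$ of this orbit, with stabilizer $W_\xi$. The corresponding component of $F_*$ is a scalar polynomial $f$, and it determines $F_*$.

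Put $\pi=\prod_{\xi_j=0}q_j$ if $P=-1$ on $\ker S$, and $\pi=1$ otherwise. The condition $K_wP_wF_*=F_*$ implies $f=\pi g$, where $g$ is homogeneous and $W_\xi$-invariant.

By Weyl's theorem on multisymmetric functions [16], the sums $\sum_j\xi_j^mp_j^n$ with $m+n$ even generate the diagonal $W$-invariants of two vectors $\xi,p$. Fixing $\xi$ maps these invariants onto $\mathbf C[p]^{W_\xi}$, as one sees by interpolating on the orbit and symmetrizing. If $\deg g>0$, then $\bar g$ lies in the ideal generated by the sums with $n\ge1$. Equation (9) then gives $\bar g(T)f=0$ and so $(f,f)=0$, contrary to (b).

Thus $f$ is a nonzero multiple of $\pi$. The coefficient of $\pi$ in the $\xi$-component of $F$ is therefore an injective linear functional on the joint eigenspace. This completes the proof of (II).

Next we obtain part of the spectrum algebraically. Quasi-exactly solvable sextic matrix potentials with a constant off-diagonal term are known for one particle [17]. Here the off-diagonal term is linear and $N$ is arbitrary.

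**(III)** *Let $a>0$, let $\ell\ge2$ be even, and let $c=-2a\{\ell+\lambda_1+2\lambda(N-1)\}$. Let $\mathcal M$ be the space of $\mathbf C^r$-valued polynomials*

$$
F(q)=\sum_{k=0}^\ell F_kq^k,\qquad PF_k=(-1)^kF_k,\qquad F_{\ell-1}=-SF_\ell .
$$

*Then $\mathcal H$ preserves the space $\phi\,e^{-\sum_j(aq_j^4/4+bq_j^2/2)}\,\mathrm{Sym}^N\mathcal M$.*

This gives $\binom{\dim\mathcal M+N-1}{N}$ normalizable eigenstates from a finite matrix, where $\dim\mathcal M=(\ell/2+1)r_++(\ell/2-1)r_-$.

After the prefactor is removed, $\mathcal H$ becomes

$$
-\Delta_T+\sum_j\Lambda_j+Nb\{1+2\lambda_1+2\lambda(N-1)\},
$$

$$
\Lambda=2(aq^3+bq)\partial+a(3-2\ell-3P)q^2+4aqS+(2aS^2-b)P .
$$

For $F\in\mathcal M$, the highest coefficients of $\Lambda F$ are

$$
\begin{aligned}
(\Lambda F)_{\ell+2}&=0,&(\Lambda F)_{\ell+1}&=4a(F_{\ell-1}+SF_\ell)=0,\\
(\Lambda F)_\ell&=-4aF_{\ell-2}+(2b\ell-b-2aS^2)F_\ell,&(\Lambda F)_{\ell-1}&=-S(\Lambda F)_\ell .
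\end{aligned}
$$

Hence $\Lambda\mathcal M\subset\mathcal M$. The operator $\Delta_T$ is the sum of the terms

$$
\partial_j^2+\frac{2\lambda_1}{q_j}\partial_j-\frac{\lambda_1(1-K_j)}{q_j^2},\qquad
4\lambda\frac{q_j\partial_j-q_k\partial_k}{q_j^2-q_k^2}-\frac{2\lambda(1-K_{jk})}{(q_j-q_k)^2}-\frac{2\lambda(1-\bar K_{jk})}{(q_j+q_k)^2}\quad(j<k),
$$

each of which preserves polynomials. Acting on $\mathrm{Sym}^N\mathcal M$, a term which involves $q_j$ produces degree at most $\ell-2$ in $q_j$. A term which does not involve $q_j$ preserves the conditions on the $j$-th particle. Since $\Delta_T$ also commutes with $K_wP_w$, it preserves $\mathrm{Sym}^N\mathcal M$. This proves (III).

Finally, we show that the form of the potential is forced in the two-component case. Let $r=2$, $P=\sigma^z$ and $\lambda\ne0$. Let $\mathcal H_1^0$ be (1) with $\lambda_1=0$, and let $U$ now be an arbitrary smooth $2\times2$ matrix function on $q>0$. Any boundary term is thus included in $U$.

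**(IV)** *The operator $\mathcal H_1^0+\sum_jU_j(q_j)$ commutes, in the chamber, with an operator of the form $\sum_j\sigma_j^x\partial_j+(\text{smooth matrix function})$ if and only if*

$$
U=f^2+g^2+f'\sigma^z+g'\sigma^y+\mathrm{const},\qquad f=f_3q^3+f_1q+\frac{f_{-1}}q,\quad g=g_2q^2+g_0, \tag{10}
$$

*with $g_2\ne0$ or $f_3=0$. Each of these Hamiltonians has commuting conserved operators with leading parts $\sum_j(\sigma^x_j)^m\partial_j^n$ for all even $m+n$.*

Write $U=\theta_0+\theta_1\sigma^x+g'\sigma^y+f'\sigma^z$ with unknown functions $\theta_0,\theta_1,f,g$. Write the conserved operator as $\mathcal I_0+M(q)$, where

$$
\mathcal I_0=\sum_j\sigma_j^x\partial_j-\lambda\sum_{j<k}\left\{\frac{(\sigma_j^x-\sigma_k^x)P_{jk}}{q_j-q_k}+\frac{(\sigma_j^x+\sigma_k^x)\bar P_{jk}}{q_j+q_k}\right\}.
$$

This is the restriction of $\sum_j\sigma_j^xD_j$ at $\lambda_1=0$, so it commutes with $\mathcal H_1^0$.

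The first-order terms of the commutator give $2\partial_jM=[U_j,\sigma_j^x]$. Hence $M=\sum_jB_j(q_j)+C$, with $B=i(f\sigma^y-g\sigma^z)$ and a constant matrix $C$. The terms of order zero give

$$
\sum_j\left(A_j+[U_j,C]\right)+2\lambda\sum_{j<k}\left(R_{jk}-\frac{[P_{jk},C]}{(q_j-q_k)^2}-\frac{[\bar P_{jk},C]}{(q_j+q_k)^2}\right)=0 . \tag{11}
$$

The one-body term is

$$
A=-B''-\sigma^xU'+[U,B]=-\theta_1'+(f^2+g^2-\theta_0)'\sigma^x-2\theta_1(g\sigma^y+f\sigma^z).
$$

The two-body term is

$$
R_{12}=-\left[\frac{P_{12}}{(q_1-q_2)^2}+\frac{\bar P_{12}}{(q_1+q_2)^2},\,B_1+B_2\right]
-\frac12\left[U_1+U_2,\,\frac{(\sigma_1^x-\sigma_2^x)P_{12}}{q_1-q_2}+\frac{(\sigma_1^x+\sigma_2^x)\bar P_{12}}{q_1+q_2}\right].
$$

The trace of (11) shows that $\theta_1$ is constant. Using $P_{12}=\frac12(1+\vec\sigma_1\cdot\vec\sigma_2)$ and $\bar P_{12}=\sigma_2^zP_{12}\sigma_2^z$, we then find

$$
R_{12}=(\partial_1\Phi)\,\sigma_1^x\sigma_2^z+(\partial_2\Phi)\,\sigma_1^z\sigma_2^x+2q_2(\partial_1\Theta)\,\sigma_1^x\sigma_2^y+2q_1(\partial_2\Theta)\,\sigma_1^y\sigma_2^x+\frac{2\theta_1(\sigma_1^y\sigma_2^y-\sigma_1^z\sigma_2^z)}{q_1+q_2},
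$$

$$
\Phi=2\,\frac{q_1f(q_1)-q_2f(q_2)}{q_1^2-q_2^2},\qquad\Theta=\frac{g(q_1)-g(q_2)}{q_1^2-q_2^2}.
$$

The function $R_{12}$ is smooth at $q_1=q_2$. The double poles of (11) at $q_j=q_{j+1}$ therefore force $C$ to commute with every $P_{jk}$. Applying $\partial_1\partial_2$ to (11) gives

$$
\partial_1\partial_2\left(R_{12}-\frac{[\bar P_{12},C]}{(q_1+q_2)^2}\right)=0. \tag{12}
$$

The matrix $[\bar P_{12},C]$ commutes with $P_{12}$ and anticommutes with $\bar P_{12}$. Hence it anticommutes with $\sigma_1^z\sigma_2^z$. By (12), it must be a multiple of $\sigma_1^x\sigma_2^z+\sigma_1^z\sigma_2^x$. Adding a constant $f_0$ to $f$ changes $\Phi$ by $2f_0/(q_1+q_2)$, with a compensating change of $C$. We use this freedom to make $[\bar P_{12},C]=0$. Equation (12) now says that

$$
\theta_1=0,\qquad\partial_1\partial_2\Phi=\mathrm{const},\qquad\partial_2(q_2\partial_1^2\Theta)=\partial_1(q_1\partial_2^2\Theta)=0 .
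$$

Write $\Phi=kq_1q_2+\beta_1(q_1)+\beta_2(q_2)$. By the definition of $\Phi$, the operator $\partial_1\partial_2$ annihilates $(q_1^2-q_2^2)\Phi$. This gives

$$
3k\left(\frac{q_1}{q_2}-\frac{q_2}{q_1}\right)=\frac{2\beta_1'}{q_1}-\frac{2\beta_2'}{q_2}.
$$

Hence $k=0$ and $\beta_1'/q_1=\beta_2'/q_2$ is constant, so $f$ has the form (10).

Comparing the two expressions for $\partial_1^2\partial_2^2\Theta$ shows that $\Theta$ is a linear combination of $1,q_1,q_2,q_1q_2$ and $1/(q_1q_2)$. Since $\partial_1\partial_2$ annihilates $(q_1^2-q_2^2)\Theta$, only the constant survives. So $g$ has the form (10) as well, and (11) reduces to

$$
\sum_j(f^2+g^2-\theta_0)'(q_j)\,\sigma_j^x+8\lambda f_3\sum_{j\ne k}q_j\sigma_j^x\sigma_k^z+\sum_j\left[2g_2q_j\sigma_j^y+f'(q_j)\sigma_j^z,\;C\right]=0 . \tag{13}
$$

Expand $C$ in products of Pauli matrices. It commutes with all $P_{jk}$ and $\sigma_j^z\sigma_k^z$, so its one-spin part is a multiple of $\sum_j\sigma_j^z$. We absorb this part into $g_0$. The one-spin terms of (13) then give $\theta_0=f^2+g^2+\mathrm{const}$. If $g_2=0$, the terms linear in $q_1$ give $f_3=0$. This proves the necessity of (10). Conversely, (11) is solved by $C=0$ if $f_3=0$, and by $C=(2i\lambda f_3/g_2)\sum_{j<k}\sigma_j^z\sigma_k^z$ if $g_2\ne0$.

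It remains to provide the higher conserved operators. If $f_3g_2\ne0$ or $f_3=g_2=0$, the Hamiltonian is the model (2) up to a constant, with

$$
S=s\sigma^y\ \ (s\neq0),\qquad a=-f_3,\qquad 2as=g_2,\qquad b=2as^2-f_1,\qquad\lambda_1=f_{-1}.
$$

Then $\Xi=is\sigma^x$, and (I) applies.

The quartic case $f_3=0$, $g_2\ne0$ is the limit $s\to\infty$. Put $\xi_0=is=1/\varepsilon$, and keep

$$
2a\xi_0=ig_2,\qquad b+2a\xi_0^2=-f_1,\qquad a\xi_0^3+b\xi_0-\mu/\xi_0=ig_0
$$

fixed. Replace $\mu$ by zero in the off-diagonal entries of $\mathbf L$, but not in $y_j$. The argument following (8) then shows that $h_{mn}$ has poles only at $\xi_j=0$. These are harmless because $\Xi$ is invertible.

Write $\xi_j=\pm(\xi_0+\eta_j)$. The identity

$$
a\xi^4+b\xi^2-\mu=a(\xi^2-\xi_0^2)^2-f_1(\xi^2-\xi_0^2)+ig_0\xi_0
$$

shows that (5) is analytic at $\eta=\varepsilon=0$. Thus $\varepsilon^mh_{mn}$ is analytic there, apart from possible poles on $\eta_j=\eta_k$. These poles are absent for $\varepsilon\ne0$, so they are absent altogether. The limits at $\eta=\varepsilon=0$ commute with one another and with the limiting Hamiltonian, and they have the stated leading parts. This completes the proof of (IV).

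To summarize, the harmonically confined multicomponent Calogero model of $B_N$-type belongs to a larger integrable family, in which the trap is anharmonic and mixes the spin components. The conserved operators commute, and they form a complete set of observables when $S$ has simple spectrum. For two components, this family and its quartic limit exhaust the traps with a conserved momentum of the form $\sum_j\sigma_j^x\partial_j+\cdots$.

Two questions remain open. For $a\ne0$ we have obtained only a finite part of the spectrum algebraically. Also, (IV) does not exclude other traps whose conserved operators all have higher order. It would be interesting to study the strong-coupling limit of (2), which should give long-range spin chains in a site-dependent transverse field.

---

[1] T. Yamamoto, Phys. Lett. A **208** (1995) 293; cond-mat/9508012.

[2] T. Yamamoto and O. Tsuchiya, J. Phys. A **29** (1996) 3977.

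[3] C. F. Dunkl, Commun. Math. Phys. **197** (1998) 451; q-alg/9710015.

[4] B. Basu-Mallick, N. Bondyopadhaya and P. Banerjee, arXiv:1402.2759.

[5] F. Finkel, D. Gómez-Ullate, A. González-López, M. A. Rodríguez and R. Zhdanov, hep-th/0102039 and hep-th/0103190.

[6] V. I. Inozemtsev, Lett. Math. Phys. **17** (1989) 11; T. Oshima, SIGMA **3** (2007) 061.

[7] O. Chalykh, arXiv:2407.03276.

[8] O. Chalykh and M. Matushko, arXiv:2509.18989; M. Matushko, A. Mostovskii and A. Zotov, arXiv:2610.33913.

[9] V. M. Buchstaber, G. Felder and A. P. Veselov, Duke Math. J. **76** (1994) 885.

[10] P. Etingof, G. Felder, X. Ma and A. Veselov, J. Algebra **329** (2011) 107; arXiv:1003.4689.

[11] C. F. Dunkl, Trans. Amer. Math. Soc. **311** (1989) 167.

[12] I. Cherednik, Invent. Math. **106** (1991) 411.

[13] P. Etingof and V. Ginzburg, Invent. Math. **147** (2002) 243.

[14] M. Rösler, *Dunkl operators: theory and applications*, Lecture Notes in Math. **1817** (2003) 93; C. F. Dunkl and Y. Xu, *Orthogonal Polynomials of Several Variables* (Cambridge University Press, 2001).

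[15] E. M. Opdam, Compositio Math. **85** (1993) 333.

[16] H. Weyl, *The Classical Groups* (Princeton University Press, 1939), Chapter II.

[17] Y. Brihaye, quant-ph/0005052.
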